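\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mldeg}{MLdeg}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\init}{in}
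\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}

\title{\textbf{The Maximum Likelihood Degree of \\ Every Discrete Model is Monotonic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximum likelihood (ML) degree of an irreducible algebraic model is at least the ML degree of its restriction to any face of the probability simplex. This removes the toric hypothesis from a theorem of Am\'endola, Oldekop and Wiesmann, and it requires no smoothness or transversality. We refine the inequality by following the critical points as the data acquire zeros. For toric models this gives a sharp two-sided bound, and it shows that the ML degree drop is monotonic too. We apply the results to graphical models with hidden variables and to mixture models.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A discrete algebraic statistical model with $n$ states is described by an irreducible variety $X\subseteq\PP^{n-1}$. Its \emph{maximum likelihood (ML) degree} counts the complex critical points of the likelihood function for generic data \cite{CHKS,HS}. A nonempty set of states $S\subseteq[n]$ determines a face of the probability simplex, and with it the \emph{facial submodel}
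\[
X_S = X\cap\{p_j=0\text{ for all } j\notin S\}\subseteq\PP^{|S|-1}.
\]
It is natural to ask whether ML estimation on $X_S$ can be algebraically harder than on $X$.

Suppose that $X=X_{A,c}$ is a scaled toric variety and that $S$ indexes the points of $A$ on a face $F$ of $\conv(A)$. Then $X_S=X_{A_F,c_F}$. Coons and Sullivant \cite{CS} showed that ML degree one passes from $X_{A,c}$ to $X_{A_F,c_F}$, and they conjectured that $\mldeg(X_{A_F,c_F})\leq\mldeg(X_{A,c})$ always holds. This was proved by Am\'endola, Oldekop and Wiesmann \cite{AOW}; see \cite{DLL} for subsequent work on three-dimensional polytopes. Beyond toric models, Gross and Rodriguez \cite[\S3]{GR} obtained such bounds for \emph{proper} model zero varieties, which means that $X_S$ has codimension $n-|S|$ in $X$. This condition often fails, already for toric models. Sattelberger and van der Veer \cite{SV} showed that, for sch\"on varieties, critical points on the boundary divisors of a tropical compactification are limits of critical points in the interior. Our main result holds without any of these assumptions.

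\begin{theorem*}[Monotonicity of ML degree]
Let $X\subseteq\PP^{n-1}$ be an irreducible variety with $\mldeg(X)>0$, for instance one that contains a strictly positive probability distribution. Then, for every nonempty $S\subseteq[n]$,
\[
\mldeg(X_S)\leq\mldeg(X).
\]
\end{theorem*}

The left-hand side is summed over the irreducible components of $X_S$. These can have any dimension, and they can lie in the singular locus of $X$. The one remaining hypothesis cannot be dropped (Example~\ref{ex:sharp}). We also show that every coefficient of the ML bidegree is monotonic, and that Galois groups pass to subquotients.

The inequality can be strengthened by multiplicities. For toric models we obtain the following statement, in which $\mult_F$ denotes the multiplicity of $X_{A,c}$ along $X_{A_F,c_F}$.

\begin{theorem*}[Two-sided toric bound]
Let $F$ be a proper face of $\conv(A)$, and let $\mu_F$ be the integer defined in \eqref{eq:muF}, which depends only on $A$, $F$ and the scalings outside $F$. Then $\mu_F\geq1$ and
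\[
0\;\leq\;\mldeg(X_{A,c})-\mu_F\mldeg(X_{A_F,c_F})\;\leq\;\deg(X_{A,c})-\mult_F\deg(X_{A_F,c_F}).
\]
If $F$ is a facet, then $\mu_F\geq\mult_F$. For every $F$, the ML degree drop $\deg-\mldeg$ of $X_{A,c}$ is at least $\mult_F$ times the drop of $X_{A_F,c_F}$.
\end{theorem*}

\begin{example}
\label{ex:matrices}
Let $X_m$ be the variety of $m\times3$ matrices of rank at most two, where $m\geq3$. It represents mixtures of two independence models. Setting the last row to zero exhibits $X_m$ as a facial submodel of $X_{m+1}$. The model is not log-affine, and the intersection is not proper, because three coordinates vanish while the dimension drops by two. Our results give $\mldeg(X_{m+1})\geq2\mldeg(X_m)$. The exact value is $\mldeg(X_m)=2^{m+1}-6$ by \cite{RW}, so no larger factor works for all $m$.
\end{example}

Section~\ref{sec:prelim} fixes the notation. The main theorem is proved in Section~\ref{sec:mono}. As in \cite{GR,AOW}, we let the data outside $S$ tend to zero. The critical points need not behave continuously in this limit, but we show that their coordinates in $S$ do. Section~\ref{sec:zeros} describes the limit and its multiplicities. In Section~\ref{sec:toric} we degenerate data and scalings together to prove the toric bounds. Section~\ref{sec:applications} treats models with hidden variables.

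\section{ML Estimation of Discrete Models}
\label{sec:prelim}

We work over $\CC$. Let $T\cong(\CC^*)^n$ be a torus with character lattice $M$. A vector $u\in M_\CC\cong\CC^n$ defines the invariant one-form $u\cdot\dlog p=\sum_iu_i\,dp_i/p_i$. In this way we identify $M_\CC$ with the cotangent space at every point of $T$.

\begin{definition}
Let $V\subseteq T$ be closed and irreducible. Its \emph{likelihood correspondence} is
\[
\Lambda_V=\overline{\{(p,u): p\in V_{\mathrm{reg}},\ u\cdot\dlog p\text{ vanishes on }T_pV\}}\subseteq T\times M_\CC .
\]
The \emph{ML degree} $\mldeg(V)$ is the cardinality of a generic fibre of $\Lambda_V\to M_\CC$. For a reducible variety we take the sum over its irreducible components.
\end{definition}

The variety $\Lambda_V$ is the conormal variety of $V$. It is irreducible of dimension $n$, and the one-form $\alpha=u\cdot\dlog p$ vanishes on its smooth locus. For generic $u$, the fibre is a set $\crit(V,u)$ of nondegenerate critical points of the \emph{log-likelihood function} $u\cdot\log p$. These points lie in any dense open subset of $V$ that is fixed in advance.

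For a projective variety $X\subseteq\PP^{n-1}$, put $p_+=p_1+\dots+p_n$ and $\cH=\V(p_1\cdots p_np_+)$. Normalizing to $p_+=1$ identifies $X\setminus\cH$ with a closed subvariety $X^\circ\subseteq(\CC^*)^n$, and $\mldeg(X)=\mldeg(X^\circ)$. The same convention gives $X_S^\circ\subseteq(\CC^*)^S$ and $\mldeg(X_S)$. In the smooth case the ML degree is topological.

\begin{theorem}[{\cite{FK}, \cite[Theorem 1]{Huh}}]
\label{thm:huh}
If $V\subseteq T$ is smooth, closed and irreducible, then $\mldeg(V)=(-1)^{\dim V}\chi(V)$.
\end{theorem}

The following standard fact shows that statistical models have positive ML degree. We include a proof.

\begin{lemma}
\label{lem:positive}
Let $X\subseteq\PP^{n-1}$ be irreducible, and suppose that no sum $\sum_{j\in J}p_j$ with $\emptyset\neq J\subseteq[n]$ vanishes identically on $X$. Then $\mldeg(X)>0$. In particular, this holds if $X$ contains a point with positive coordinates or lies in no hyperplane.
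\end{lemma}

\begin{proof}
Let $V=X^\circ$ and suppose that $\Lambda_V\to\CC^n$ is not dominant. Then a general point $(p,u)$ lies on an irreducible curve $C\times\{u\}\subseteq\Lambda_V$, and $u\cdot\dlog p$ vanishes on $C$. At some point of the smooth completion of $C$, the vector $w\in\ZZ^n$ of orders of the coordinates is nonzero. Taking the residue there gives $u\cdot w=0$. There are only countably many $w$, so a single $w\neq0$ satisfies $u\cdot w=0$ on all of $\Lambda_V$. The invariant vector field $w$ is therefore tangent to $V_{\mathrm{reg}}$, and $V$ is stable under $p\mapsto(t^{w_i}p_i)_i$. From $\sum_it^{w_i}p_i=1$ we obtain $\sum_{w_i=a}p_i=0$ on $V$ for every $a\neq0$, a contradiction.
\end{proof}

\section{Monotonicity of ML Degree}
\label{sec:mono}

We prove the main theorem for a class of operations that includes passing to a face. Let $\pi\colon T\to T'$ be a surjective homomorphism onto a torus of dimension $k$, with character lattice $M'\subseteq M$. Choose a basis $y_1,\dots,y_k$ of $M'$, and characters $x_1,\dots,x_{n-k}$ that complete it to a basis of $M_\QQ$. We write the data as $u=(v,e)$, so that
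\[
\alpha=v\cdot\dlog y+e\cdot\dlog x\qquad\text{and}\qquad M'_\CC=\{e=0\}.
\]
For closed and irreducible $V\subseteq T$, the central object is the irreducible variety
\[
W=W(V,\pi)=\overline{\{(\pi(p),u):(p,u)\in\Lambda_V\}}\subseteq T'\times M_\CC .
\]
The Zariski and Euclidean closures agree here, since the set is constructible.

Our first ingredient is a residue computation. Part (i) is the argument used in \cite[\S2]{SV} to locate the critical slopes of a smooth variety.

\begin{lemma}
\label{lem:residue}
Let $E$ be a prime divisor on a normal variety. Let $y_i,x_j$ be nonzero rational functions, let $v_i,e_j$ be regular at the generic point of $E$, and put $\alpha=v\cdot\dlog y+e\cdot\dlog x$.
\begin{itemize}
\item[\textup{(i)}] If $\alpha=0$, then $\sum_i\ord_E(y_i)v_i+\sum_j\ord_E(x_j)e_j$ vanishes on $E$.
\item[\textup{(ii)}] Suppose that $e$ vanishes on $E$ and that $\ord_E(y_i)=0$ for all $i$. If $\alpha=0$, or more generally if $\alpha\wedge dt=0$ for a nonzero rational function $t$ vanishing on $E$, then the pullback of $v\cdot\dlog y$ to $E$ is zero.
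\end{itemize}
\end{lemma}

\begin{proof}
Work near a general point of $E$, with a local equation $s$. For every nonzero rational function $h$, the form $\dlog h-\ord_E(h)\,ds/s$ is regular. Hence the expression in (i) is the residue of $\alpha$. In (ii), each $e_j\dlog x_j$ is the sum of a regular multiple of $ds$ and $s$ times a regular form. So $\alpha$ is regular, and it has the same pullback to $E$ as $v\cdot\dlog y$. Choose $s$ analytically so that $t=s^a$. Then $\alpha\wedge ds=0$, so $\alpha$ is a holomorphic multiple of $ds$ and its pullback vanishes.
\end{proof}

The next statement takes the place of the parameter continuation theorem in \cite{AOW}.

\begin{proposition}[Continuity of projected critical points]
\label{prop:continuity}
Let $N=\mldeg(V)>0$. There is a complement $U\subseteq M_\CC$ of finitely many hyperplanes, none of which contains $\{e=0\}$, such that $W$ is finite over $U$. For every $u_0\in U$, the zero-cycle $\sum_{p\in\crit(V,u)}[\pi(p)]$ converges as generic $u$ tends to $u_0$. The limit $C(u_0)$ is an effective zero-cycle of degree $N$ on $T'$, and its support is the fibre of $W$ over $u_0$.
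\end{proposition}

\begin{proof}
Let $\widetilde\Lambda\to M_\CC$ be the normalization of $M_\CC$ in the function field of $\Lambda_V$. It is a finite map of degree $N$. There are finitely many prime divisors $E\subset\widetilde\Lambda$ along which some $y_i$ has a zero or a pole. By Lemma~\ref{lem:residue}(i), each of them maps into a hyperplane whose equation involves some $v_i$. Let $U$ be the complement of these hyperplanes. Since $\widetilde\Lambda$ is normal, the functions $y_i^{\pm1}$ are regular on the preimage of $U$. They are therefore integral over $\CC[U]$, so $W$ is finite over $U$. It also follows that the polynomial
\begin{equation}
\label{eq:chow}
Q(u;\xi)=\prod_{p\in\crit(V,u)}\bigl(\xi_0+\xi_1y_1(p)+\dots+\xi_ky_k(p)\bigr)
\end{equation}
has coefficients in $\CC[U]$, because they are rational in $u$ and integral over $\CC[U]$.

As $u\to u_0$, the points $\pi(p)$ stay in a compact subset of $T'$, by finiteness. Every accumulation point of the cycles gives a factorization of $Q(u_0;\xi)$ into linear forms that are monic in $\xi_0$. This factorization is unique, so the limit exists. Its support lies in the fibre of the closed set $W$. Conversely, the pairs $(\pi(p),u)$ with $u$ generic and $p\in\crit(V,u)$ are dense in $W$. Hence every point of the fibre occurs in the limit.
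\end{proof}

It remains to exhibit enough points of $W$ over $\{e=0\}$. For a one-parameter subgroup $w\colon\CC^*\to T$, the \emph{initial degeneration} $\init_wV$ is the fibre over $t=0$ of the closure $\mathcal V_w$ of $\{(w(t)^{-1}p,t):p\in V,\ t\neq0\}$ in $T\times\CC$. It is empty or of pure dimension $\dim V$, and it equals $V$ if $w$ is trivial.

\begin{definition}
An \emph{elementary minor of $V$ along $\pi$} is a variety $\overline{\pi(Y)}\subseteq T'$, where $Y$ is an irreducible component of $\init_wV$ for a possibly trivial $w\colon\CC^*\to\ker\pi$. A \emph{minor of $V$ along $\pi$} is obtained by finitely many such steps whose homomorphisms compose to $\pi$.
\end{definition}

\begin{proposition}
\label{prop:minor}
If $Z$ is a minor of $V$ along $\pi$, then $\Lambda_Z\subseteq W(V,\pi)\cap\{e=0\}$.
\end{proposition}

\begin{proof}
If $\Lambda_{Z_1}\subseteq W(V,\pi_1)$, then $W(Z_1,\pi_2)\subseteq W(V,\pi_2\pi_1)$ by continuity. So we may assume that $Z=\overline{\pi(Y)}$ is elementary. We use the classical specialization argument for conormal varieties, cf.\ \cite{Kle}.

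In the normalization of $\mathcal V_w$, take a general point of a prime divisor that dominates $Y\times\{0\}$. Near this point there are analytic coordinates $(s,\zeta)$ with $t=s^a$. Let $\psi(s,\zeta)$ denote the map to $T$. By generic smoothness, $\psi(0,\cdot)$ is an immersion onto an open piece of $Y_{\mathrm{reg}}$. Hence $\psi(s,\cdot)$ is an immersion for small $s$. Its tangent spaces $\tau(s,\zeta)$, translated to the identity of $T$, vary continuously. For $(s,\zeta)$ in a dense subset, $w(s^a)\psi(s,\zeta)$ is a smooth point of $V$. Its translated tangent space is $\tau(s,\zeta)$, and its image in $T'$ is $\pi(\psi(s,\zeta))$. Thus $(\pi(\psi(s,\zeta)),u)\in W$ whenever $u$ annihilates $\tau(s,\zeta)$. Letting $s\to0$, we conclude that $\pi\times\mathrm{id}$ maps $\Lambda_Y$ into $W$.

Finally, a general point $z\in Z$ is the image of a smooth point of $Y$. A covector that annihilates $T_zZ$ pulls back to one that annihilates the tangent space of $Y$ at this point. So a dense subset of $\Lambda_Z$ lies in $W$.
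\end{proof}

\begin{theorem}[Monotonicity under minors]
\label{thm:minors}
Let $V\subseteq T$ be closed and irreducible with $\mldeg(V)>0$, and let $Z_1,\dots,Z_m$ be distinct minors of $V$ along $\pi$. Then
\[
\mldeg(Z_1)+\dots+\mldeg(Z_m)\leq\mldeg(V).
\]
\end{theorem}

\begin{proof}
Let $v$ be generic, so that $(v,0)\in U$. The sets $\crit(Z_i,v)$ are disjoint, because $\Lambda_{Z_i}\cap\Lambda_{Z_j}$ has dimension less than $k$ for $i\neq j$. By Proposition~\ref{prop:minor} they lie in the fibre of $W$ over $(v,0)$. By Proposition~\ref{prop:continuity} this fibre has at most $\mldeg(V)$ points.
\end{proof}

The name comes from hyperplane arrangements, where the ML degree is a beta invariant. Theorem~\ref{thm:minors} is a counterpart of the fact that the beta invariant of a connected matroid bounds those of its minors, see \cite{Cra,Oxl}.

\begin{theorem}[Monotonicity of ML degree]
\label{thm:main}
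Let $X\subseteq\PP^{n-1}$ be irreducible with $\mldeg(X)>0$, and let $\emptyset\neq S\subseteq[n]$. Every irreducible component of $X_S^\circ$ is a minor of $X^\circ$ along the coordinate projection $\pi\colon(\CC^*)^n\to(\CC^*)^S$, and
\begin{equation}
\label{eq:main}
\mldeg(X_S)\leq\mldeg(X).
\end{equation}
\end{theorem}

\begin{proof}
Since $X$ is irreducible, a point $z\in(\CC^*)^S$ lies in $X_S^\circ$ if and only if $(z,0)$ lies in the closure of $X^\circ$ in $\CC^n$. We claim that
\begin{equation}
\label{eq:union}
X_S^\circ=\bigcup_w\pi(\init_wX^\circ),
\end{equation}
where $w\in\ZZ^n$ runs over the vectors with $w_i=0$ for $i\in S$ and $w_j>0$ for $j\notin S$.

A point $\bar p\in\init_wX^\circ$ is a limit of points $w(t)^{-1}p$ with $p\in X^\circ$ and $t\to0$. These points $p$ converge to $(\pi(\bar p),0)$, so $\pi(\bar p)\in X_S^\circ$. Conversely, let $z\in X_S^\circ$. Choose a holomorphic arc $p(t)$ with $p(0)=(z,0)$ and $p(t)\in X^\circ$ for $t\neq0$. Its vector of orders $w$ has the required form, and $\lim_{t\to0}w(t)^{-1}p(t)$ is a point of $\init_wX^\circ$ over $z$. This proves \eqref{eq:union}.

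An irreducible complex variety is not a countable union of proper subvarieties. Hence each component $Z$ of $X_S^\circ$ lies in $\overline{\pi(Y)}$ for some component $Y$ of some $\init_wX^\circ$. As $\overline{\pi(Y)}$ is an irreducible subset of $X_S^\circ$, it equals $Z$. Now Theorem~\ref{thm:minors} gives \eqref{eq:main}.
\end{proof}

The same proof controls the Galois group $\Gal(V)$ of the likelihood equations. By this we mean the Galois group of the normal closure $L$ of the field extension $\CC(\Lambda_V)/\CC(u)$.

\begin{corollary}
Let $Z$ be a minor of $V$, and suppose that both have positive ML degree. Then $\Gal(Z)$ is a quotient of a subgroup of $\Gal(V)$.
\end{corollary}

\begin{proof}
Let $B$ be the integral closure of $\CC[U]$ in $L$. By Proposition~\ref{prop:continuity}, it contains the coordinate ring of $W|_U$. By Proposition~\ref{prop:minor}, $\Lambda_Z$ defines a prime of this ring that lies over the ideal $(e)$ and has residue field $\CC(\Lambda_Z)$. Choose a prime $\mathfrak P\subset B$ above it. The residue field of $\mathfrak P$ is normal over $\CC(v)$, and its Galois group is a quotient of the stabilizer of $\mathfrak P$ in $\Gal(V)$ \cite[Ch.~V, \S2.2, Theorem 2]{Bou}. This field contains the normal closure of $\CC(\Lambda_Z)$.
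\end{proof}

\begin{example}
\label{ex:sharp}
The line $X=\V(p_1+p_2)\subset\PP^2$ has ML degree zero, while $X_{\{3\}}$ is a point and has ML degree one. So the hypothesis of Theorem~\ref{thm:main} is needed.

Moreover, \eqref{eq:main} is the only constraint on the positive ML degrees along a chain of faces. Given $1\leq m_1\leq\dots\leq m_d$, put $h_i=(\theta_1+1)\cdots(\theta_1+m_i)$. Consider the toric model parametrized by the terms of $f=h_1+\theta_2h_2+\dots+\theta_dh_d$. The fibre of $\{f\neq0\}\subset(\CC^*)^d$ over $\theta_1$ has Euler characteristic $(-1)^{d-1}$ if $h_d(\theta_1)\neq0$, and zero otherwise. By Theorem~\ref{thm:huh} the ML degree is $m_d$. Likewise, the face $\theta_{i+1}=\dots=\theta_d=0$ has ML degree $m_i$.
\end{example}

\section{Data Zeros}
\label{sec:zeros}

In this section, $X$ is irreducible with $\mldeg(X)>0$, and $S\subsetneq[n]$ has $k\geq1$ elements. We take $V=X^\circ$, $y=(p_i)_{i\in S}$ and $x=(p_j)_{j\notin S}$. Thus $(v,0)$ is a data vector with zeros outside $S$. Gross and Rodriguez \cite[\S3]{GR} suggested that multiplicities should turn their bounds into equalities. We give such a formula for the cycle $C(v,0)$. It is an elementary analogue of the direct image formula for characteristic cycles, cf.\ \cite{Gin,FK}.

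\begin{lemma}
\label{lem:isotropic}
Every irreducible component $\Gamma$ of $W\cap\{e=0\}$ is contained in $\Lambda_Y$, where $Y$ is the closure of the image of $\Gamma$ in $T'$. In particular, $\dim\Gamma\leq k$.
\end{lemma}

\begin{proof}
Blow up $W$ along $\Gamma$, and normalize in the finite extension $\CC(\Lambda_V)$ of $\CC(W)$. The resulting variety has a prime divisor $E$ that dominates $\Gamma$. By Lemma~\ref{lem:residue}(ii), the form $v\cdot\dlog y$ vanishes on $E$, and hence on the smooth locus of $\Gamma$. At a general point $(y,v)$ the map $\Gamma\to Y$ is a submersion, so $v$ annihilates $T_yY$.
\end{proof}

\begin{theorem}
\label{thm:decomposition}
Let $\mathcal Y$ be the set of closed irreducible $Y\subseteq(\CC^*)^S$ with $\Lambda_Y\subseteq W$ and $\mldeg(Y)>0$. This set is finite, and it contains all components of $X_S^\circ$ of positive ML degree. There are integers $m_Y\geq1$ such that, for generic $v$,
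\begin{equation}
\label{eq:decomposition}
C(v,0)=\sum_{Y\in\mathcal Y}m_Y\,[\crit(Y,v)]\qquad\text{and}\qquad\mldeg(X)=\sum_{Y\in\mathcal Y}m_Y\mldeg(Y).
\end{equation}
Equality holds in \eqref{eq:main} if and only if every $Y\in\mathcal Y$ is a component of $X_S^\circ$ and has $m_Y=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:isotropic}, the components of $W\cap\{e=0\}$ that dominate $\{e=0\}$ are exactly the $\Lambda_Y$ with $Y\in\mathcal Y$. The components of $X_S^\circ$ of positive ML degree belong to $\mathcal Y$, by Proposition~\ref{prop:minor} and Theorem~\ref{thm:main}. Let $Q_Y(v;\xi)$ be the polynomial \eqref{eq:chow} for $Y$. It is irreducible over $\CC(v)$, because $\Lambda_Y$ is irreducible. By Proposition~\ref{prop:continuity}, $Q(v,0;\xi)$ and $\prod_YQ_Y(v;\xi)$ have the same set of linear factors for generic $v$. Hence $Q(v,0;\xi)=\prod_YQ_Y^{m_Y}$ with $m_Y\geq1$. This gives \eqref{eq:decomposition}, and the last assertion follows.
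\end{proof}

The dimension bound in Lemma~\ref{lem:isotropic} also controls the \emph{ML bidegree} \cite{HS}. Its coefficient $b_i(X)$ counts the pairs $(p,u)\in\Lambda_{X^\circ}$ such that $i$ general linear forms vanish at $p$ and $u$ lies in a general affine subspace of dimension $i$. Thus $b_0(X)=\mldeg(X)$ and $b_{\dim X}(X)=\deg(X)$. For $X_S$ we again sum over the components of $X_S^\circ$.

\begin{corollary}
We have $b_i(X_S)\leq b_i(X)$ for all $i$.
\end{corollary}

\begin{proof}
We may assume $i<k$. Take $i$ general linear forms in $y$, and a general affine subspace of $\{e=0\}$ of dimension $i$. By Lemma~\ref{lem:isotropic}, they cut $W$ in finitely many points. By Proposition~\ref{prop:minor}, there are at least $b_i(X_S)$ of these. Isolated solutions of $n$ equations on an irreducible variety of dimension $n$ persist under small perturbations. So we keep at least $b_i(X_S)$ solutions on $W$ when we perturb the forms in $y$ and move the affine subspace into general position in $\CC^n$. The solutions then lie in a dense open set over which $\Lambda_{X^\circ}\to W$ is finite and surjective. They lift to isolated solutions on $\Lambda_{X^\circ}$, and these persist when the forms are perturbed to general forms in all coordinates.
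\end{proof}

We now study $m_Z$ for a component $Z$ of $X_S^\circ$ with $\mldeg(Z)>0$. Fix generic $(v,e)$ and a point $z_0\in\crit(Z,v)$. For small $\varepsilon\neq0$ the data $(v,\varepsilon e)$ are generic. By \eqref{eq:decomposition}, $m_Z$ is the number of their critical points for which $y\to z_0$ as $\varepsilon\to0$.

\begin{theorem}
\label{thm:divisor}
Suppose that $Z$ has codimension one in $X$, and that $\sum_{j\notin S}p_j$ does not vanish identically on $X$. Then $m_Z$ is at least the multiplicity $\mult_ZX$ of $X$ along $Z$.
\end{theorem}

\begin{proof}
Let $D$ run over the prime divisors above $Z$ in the normalization of $X$, and let $a_D$ be the order of the ideal of $Z$ along $D$. Then $\mult_ZX=\sum_Da_D\deg(D/Z)$, see \cite[Example 4.3.6]{Ful}. It therefore suffices to find $a=a_D$ critical points converging to each point of $D$ above $z_0$. Such a point is a general point of $D$.

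Choose a subset $\zeta$ of the coordinates $y$ such that $Z$ is a graph $y=\phi(\zeta)$, $x=0$ near $z_0$. Together with a local equation $s$ of $D$, these are local coordinates on the normalization. The points with $s\neq0$ are smooth points of $X^\circ$. The functions $y-\phi(\zeta)$ are divisible by $s^a$, and $x_j$ is a unit times $s^{w_j}$ with $w_j>0$. So the log-likelihood function is
\[
v\cdot\log\phi(\zeta)+s^ah_1+\varepsilon\bigl((e\cdot w)\log s+h_2\bigr)
\]
with $h_1,h_2$ holomorphic. Apply $\partial_\zeta$ and $s\partial_s$ to obtain the likelihood equations. At the given point and $\varepsilon=0$, their Jacobian with respect to $(\zeta,\varepsilon)$ is block triangular. Its diagonal blocks are the Hessian of $v\cdot\log\phi$ and the number $e\cdot w\neq0$. Hence the solutions form a curve $(\zeta(s),\varepsilon(s))$, and the last equation shows that $s^a$ divides $\varepsilon(s)$.

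Suppose that $\varepsilon(s)$ vanishes identically. Along the curve, $y$ then lies in the finite fibre of $W$ over $(v,0)$, so $y=z_0$. Hence $\sum_jx_j=1-\sum_iy_i=0$ on the curve. This is impossible, because near a general point of $D$ the nonzero function $\sum_jx_j$ vanishes only on $D$. Thus every small nonzero value of $\varepsilon$ is attained at least $a$ times near $s=0$.
\end{proof}

\begin{example}
Theorem~\ref{thm:divisor} does not extend to codimension two. The terms of $(1+\theta_1)^m+\theta_2$ parametrize a cone over a rational normal curve of degree $m$. It has ML degree one by Theorem~\ref{thm:huh}, and its apex is a facial submodel of multiplicity $m$.
\end{example}

In any codimension, we can compute $m_Z$ exactly if the model is closed under conditioning on the event $S$. We call $S$ a \emph{conditional face} of $X$ if $X_S^\circ\neq\emptyset$ and the linear projection $(y:x)\mapsto(y:0)$ maps $X$ into itself, wherever it is defined. Put
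\[
p_S=\sum_{i\in S}p_i,\qquad z=y/p_S,\qquad q=x/p_S,\qquad g=\sum_{j\notin S}q_j .
\]
For a conditional face, $z$ is a dominant rational map from $X$ to $Z=X_S^\circ$, so $Z$ is irreducible. For general $z\in Z$, let $X_z=\{q\in(\CC^*)^{n-k}:(z:q)\in X\}$. For $\gamma\in\CC$, let $N(\gamma)$ be the ML degree of $X_z\setminus\{\gamma+g=0\}$, embedded in a torus by $(q,\gamma+g)$.

\begin{theorem}[Product inequality]
\label{thm:product}
Let $S$ be a conditional face with $\mldeg(X_S)>0$. Then $m_Z=N(\gamma)-N(0)$ for generic $\gamma$. In particular, this difference is positive and
\[
\mldeg(X)\geq\bigl(N(\gamma)-N(0)\bigr)\cdot\mldeg(X_S).
\]
\end{theorem}

\begin{proof}
We compute both sides on a polar curve. Let $\mathcal X\subseteq X$ be a dense open set on which all coordinates and $p_S$ are nonzero, and on which $z$ is a smooth map to $Z_{\mathrm{reg}}$. Consider the triples $(z,q,b)\in\mathcal X\times\CC^{n-k}$ such that $dg-b\cdot\dlog q$ vanishes on $T_qX_z$. They form an affine bundle over $\mathcal X$ of total dimension $\dim Z+n-k$. For generic $e$, put $\eta=dg-\lambda\,e\cdot\dlog q$. By generic smoothness of the map $b\mapsto[b]\in\PP^{n-k-1}$, the variety
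\[
P=\{(z,q,\lambda)\in\mathcal X\times\CC^*:\eta\text{ vanishes on }T_qX_z\}
\]
is empty or smooth of dimension $\dim Z+1$.

Over a dense open subset of $Z$, complete $P$ to a smooth proper family of curves $\overline P$. After shrinking this subset, we may assume that $\lambda$ and $g$ are morphisms to $\PP^1$, that $\overline P\setminus P$ is a disjoint union of prime divisors \'etale over the base, and that on each of these $g$ vanishes either identically or nowhere. Let
\[
\mu=\sum_{o\in\overline P_z,\ \lambda(o)=g(o)=0}\ord_o(\lambda).
\]
This number is independent of $z$ in the open subset.

We first show that $\mu=N(\gamma)-N(0)$. Let $h=\gamma+g$, where $\gamma$ is zero or generic. The critical points of $e\cdot\log q-\sigma\log h$ on $X_z$ correspond to the points of $P_z$ with $\lambda/h=1/\sigma$. Taking $\sigma$ generic, we see that $N(\gamma)$ is the number of zeros of $\lambda/h$ on $\overline P_z$, counted with multiplicity. Components on which $h$ vanishes identically contribute nothing. On $\overline P_z$ we have $dh=\lambda\,e\cdot\dlog q$, and $e\cdot\dlog q$ has at most simple poles. So at each point either $\ord(h)=0$ or $\ord(h)\geq\ord(\lambda)$. The zeros of $\lambda/h$ are therefore the zeros of $\lambda$ at which $h\neq0$, with the same orders. For generic $\gamma$ these are all zeros of $\lambda$. For $\gamma=0$ we lose exactly those counted by $\mu$.

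We now show that $\mu=m_Z$. Since $y=z/(1+g)$ and $x=q/(1+g)$, the log-likelihood function for $u=(v,\varepsilon e)$ is $v\cdot\log z+\varepsilon e\cdot\log q-u_+\log(1+g)$, where $u_+=v_++\varepsilon e_+$ is the sum of the data. Its critical points correspond bijectively to the points of $P$ with
\begin{equation}
\label{eq:polar}
\varepsilon=\frac{u_+\lambda}{1+g},\qquad v\cdot\dlog z=\frac{u_+\eta}{1+g}.
\end{equation}
The second equation is one between covectors on $Z$, since $\eta$ vanishes along the fibres. If $\varepsilon\to0$ and $y\to z_0$, then summing the coordinates of $y$ gives $g\to0$. Hence $z\to z_0$ and $\lambda\to0$. By properness, $m_Z$ counts the solutions of \eqref{eq:polar} that approach the points $o\in\overline P_{z_0}$ with $\lambda(o)=g(o)=0$.

Let $D=\{s=0\}$ be the boundary divisor through such a point, and use $s$ and local coordinates of $Z$ as coordinates on $\overline P$. Both $\lambda$ and $g$ vanish on $D$, so $\eta$ is regular near $o$ and pulls back to zero on $D$. As $D$ is \'etale over $Z$, the coefficients of $\eta$ are divisible by $s$. Since $z_0$ is a nondegenerate critical point, the implicit function theorem solves \eqref{eq:polar} uniquely for $z(s)$ and $\varepsilon(s)$. Because $v_+\neq0$, the first equation shows that $\varepsilon(s)$ has order $\ord_o(\lambda)$. So exactly $\ord_o(\lambda)$ solutions approach $o$.
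\end{proof}

The equality criterion in Theorem~\ref{thm:decomposition} is geometric. We do not have a combinatorial description, even for toric models.

\begin{problem}
Classify the triples $(A,c,F)$ with $\mldeg(X_{A_F,c_F})=\mldeg(X_{A,c})$.
\end{problem}

\section{Toric Likelihood Degenerations}
\label{sec:toric}

Let $A=\{a_1,\dots,a_n\}$ be a set of distinct points that affinely generate $\ZZ^d$, and let $c\in(\CC^*)^n$. The variety $X_{A,c}$ is parametrized by the terms of $f=\sum_ic_i\theta^{a_i}$, and $X_{A,c}^\circ\cong\{f\neq0\}\subseteq(\CC^*)^d$. Its ML degree is positive by Lemma~\ref{lem:positive}. For generic $c$ it equals $\deg(X_{A,c})$, which does not depend on $c$ \cite{HS,ABB}.

Let $F$ be a proper face of $\conv(A)$, and let $S=\{i:a_i\in F\}$. Then $S$ is a conditional face and $X_S=X_{A_F,c_F}$. After an affine unimodular transformation, $F$ contains the origin and spans the first $\dim F$ coordinates. Accordingly, write
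\[
\theta=(\theta',\theta'')\qquad\text{and}\qquad f=f_F(\theta')+g_F(\theta',\theta''),
\]
where $f_F$ collects the terms on $F$. Let $i_F$ be the index in $\ZZ^{\dim F}$ of the lattice generated by the differences of the points of $A_F$. A general $z$ has $i_F$ preimages $\theta'$. So $X_z$ is a disjoint union of $i_F$ tori with coordinates $\theta''$, on which $g=g_F/f_F$. By Theorem~\ref{thm:huh}, the factor in Theorem~\ref{thm:product} equals
\begin{equation}
\label{eq:muF}
\mu_F=i_F\cdot\Bigl(\bigl|\chi\{\theta'':g_F(\theta',\theta'')\neq\gamma\}\bigr|-\bigl|\chi\{\theta'':g_F(\theta',\theta'')\neq0\}\bigr|\Bigr),
\end{equation}
where $\theta'$ and $\gamma$ are generic and $\theta''$ ranges over $(\CC^*)^{d-\dim F}$.

Let $\bar A$ be the set of exponents of $\theta''$ in $g_F$. If the scalings outside $F$ are generic, then the two Euler characteristics are normalized volumes, up to sign, by Kouchnirenko's theorem \cite{Kou}. In this case
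\begin{equation}
\label{eq:generic}
\mu_F=i_F\cdot\bigl(\vol\conv(\bar A\cup\{0\})-\vol\conv(\bar A)\bigr)=\mult_F .
\end{equation}
The second equality is the formula for the multiplicity of a toric variety along an orbit \cite[Ch.~5, Theorem 3.16]{GKZ}.

\begin{theorem}[Two-sided toric bound]
\label{thm:toric}
For every scaling $c$ we have $\mu_F\geq1$, and $\mu_F\geq\mult_F$ if $F$ is a facet. Moreover,
\begin{equation}
\label{eq:twosided}
0\;\leq\;\mldeg(X_{A,c})-\mu_F\mldeg(X_{A_F,c_F})\;\leq\;\deg(X_{A,c})-\mult_F\deg(X_{A_F,c_F}).
\end{equation}
\end{theorem}

\begin{proof}
Everything except the upper bound follows from Theorems~\ref{thm:divisor} and~\ref{thm:product}. Let $\rho(c)$ be the middle term of \eqref{eq:twosided}. For generic scalings it equals the right-hand side, by \eqref{eq:generic}. Put $c(t)=c+tc'$ with $c'$ generic. We must show that $\rho(c)\leq\rho(c(t))$ for generic $t$.

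Let $B=\{t\in\CC:c(t)\in(\CC^*)^n\}$. For $t\in B$, let $V_t=X^\circ_{A,c(t)}$, let $Z_t\subseteq T'=(\CC^*)^S$ be its facial submodel, and let $C_t$ be the cycle of Proposition~\ref{prop:continuity}. By \eqref{eq:decomposition}, for generic $v$ the number $\rho(c(t))$ is the degree of the part of $C_t(v,0)$ outside $\crit(Z_t,v)$.

The varieties $\Lambda_{V_t}$ form a vector bundle $\mathbf\Lambda$ over the smooth irreducible variety $\{(t,p):p\in V_t\}$. The map $\mathbf\Lambda\to B\times\CC^n$ is dominant and generically finite. Let $\mathbf W$ be the closure of the image of $\mathbf\Lambda$ in $B\times T'\times\CC^n$. Since $\alpha$ vanishes on each $\Lambda_{V_t}$, we have $\alpha\wedge dt=0$ on $\mathbf\Lambda$. The proof of Lemma~\ref{lem:isotropic}, with the general form of Lemma~\ref{lem:residue}(ii), therefore shows that $\mathbf W\cap\{t=0,\,e=0\}$ has dimension at most $k$. Hence, for generic $v$, the fibre $\Phi\subset T'$ of $\mathbf W$ over $(t,u)=(0,(v,0))$ is finite. It contains the support of $C_0(v,0)$.

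Let $\Omega$ be a union of small open balls around the points of $C_0(v,0)$ outside $\crit(Z_0,v)$. We choose them so that $\overline\Omega\subset T'$ is compact and contains no other point of $\Phi$. The $Z_t$ form a smooth family, so the union of the $\{t\}\times\Lambda_{Z_t}$ is closed. By compactness, there is a ball $\mathcal B\subset B\times\CC^n$ around $(0,(v,0))$ such that, for all $(t,(v',e'))\in\mathcal B$,
\begin{itemize}
\item[(a)] the fibre of $\mathbf W$ over $(t,(v',e'))$ does not meet $\partial\Omega$, and
\item[(b)] no critical point of $Z_t$ for the data $v'$ lies in $\overline\Omega$.
\end{itemize}
Outside a proper subvariety of $\mathcal B$, whose complement is connected, the map $\mathbf\Lambda\to B\times\CC^n$ is a finite covering. By (a), the number $\delta$ of critical points with $\pi(p)\in\Omega$ is constant there.

For $t=0$ and generic $u$ near $(v,0)$, there are $\rho(c)$ nondegenerate critical points with $\pi(p)\in\Omega$. They persist at nearby parameters, so $\rho(c)\leq\delta$. Now fix generic $(t,v')$ near $(0,v)$, and let generic $e'$ tend to zero. We find that $C_t(v',0)$ has degree at least $\delta$ on $\overline\Omega$. By (b), this gives $\delta\leq\rho(c(t))$.
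\end{proof}

The ML degree drops below the degree exactly when the principal $A$-determinant vanishes \cite{ABB}, so a drop on a face forces a drop for the whole model. The exponents of the factors of this determinant are interpreted as drops of the Euler characteristic in \cite{Est}. The next corollary gives a quantitative statement for all scalings.

\begin{corollary}[Monotonicity of ML degree drop]
\label{cor:drop}
For every scaling $c$,
\[
\deg(X_{A,c})-\mldeg(X_{A,c})\;\geq\;\mult_F\cdot\bigl(\deg(X_{A_F,c_F})-\mldeg(X_{A_F,c_F})\bigr).
\]
\end{corollary}

\begin{proof}
Replace the scalings outside $F$ by generic ones. The facial submodel is unchanged, and $\mldeg(X_{A,c})$ does not decrease, because nondegenerate critical points persist. Now $\mu_F=\mult_F$ by \eqref{eq:generic}, and the claim is the upper bound in \eqref{eq:twosided}.
\end{proof}

\begin{example}[Joins]
The bounds are attained for every choice of facial submodel. Let $f_F(\theta')$ and $h(\vartheta)$ define toric models $X_1$ and $X_2$ in disjoint sets of variables, and let $f=f_F(\theta')+\vartheta_0h(\vartheta)$ with a further variable $\vartheta_0$. Then $X_{A,c}$ is the join of $X_1$ and $X_2$, and it has degree $\deg(X_1)\deg(X_2)$. Forgetting $\vartheta_0$ and applying Theorem~\ref{thm:huh} gives
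\[
\mldeg(X_{A,c})=\mldeg(X_1)\mldeg(X_2),\qquad\mu_F=\mldeg(X_2),\qquad\mult_F=\deg(X_2).
\]
So both inequalities in \eqref{eq:twosided} are equalities. If $h$ has generic coefficients, equality also holds in Corollary~\ref{cor:drop}.
\end{example}

\begin{example}[Curves]
Let $d=1$ and $F=\{0\}$, so that $f=c_1+g_F$ is a polynomial of some degree $m$ with $g_F(0)=0$. Here \eqref{eq:main} says only that $f$ has a root. The factor $\mu_F$ equals $m$ minus the number of distinct nonzero roots of $g_F$. The lower bound in \eqref{eq:twosided} thus says that $f\cdot g_F$ has at least $m+1$ distinct roots. This is the Mason--Stothers theorem for two polynomials with constant difference.
\end{example}

\section{Applications}
\label{sec:applications}

For fully observed discrete graphical models, the ML degree is monotonic with respect to induced subgraphs \cite[\S6]{AOW}. Hiding variables usually destroys the toric structure, but Theorem~\ref{thm:main} still applies.

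Let $G$ be an undirected graph whose vertices are discrete random variables, some of them hidden. The model $\M_G$ is the closure of the set of distributions obtained by multiplying potentials on the cliques of $G$ and summing over the states of the hidden variables. It is irreducible and contains positive distributions.

\begin{corollary}
Let $H$ be an induced subgraph of $G$ that contains all hidden vertices and at least one observed vertex. Then
\[
\mldeg(\M_H)\leq\mldeg(\M_G).
\]
Moreover, $\mldeg(\M_G)$ is weakly increasing in the number of states of each observed variable.
\end{corollary}

\begin{proof}
Let $S$ be the event that an observed variable avoids one of its states. Setting the coordinates outside $S$ to zero amounts to multiplying one potential by an indicator function. So $S$ is a conditional face, and $(\M_G)_S$ is the model with that state removed. Theorem~\ref{thm:main} gives the second claim. The first follows, since an observed variable with a single state can be deleted from $G$ without changing the model.
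\end{proof}

\begin{example}[Binary 4-cycle]
Without hidden variables, Corollary~\ref{cor:drop} applies as well. For a flag of faces of the binary 4-cycle model, the degrees and ML degrees are listed in \cite[\S6]{AOW}. From dimension eight down to two, the degrees are $64,15,8,4,4,2,1$ and the ML degrees are $13,5,3,2,2,1,1$. The drops $51,10,5,2,2,1,0$ are weakly decreasing, as the corollary requires.
\end{example}

Our second application concerns mixtures of independence models. Fix $r$ and $n_2,\dots,n_l$, and put $D=n_2\cdots n_l$. Let $X_m$ be the variety of $m\times n_2\times\dots\times n_l$ tensors of border rank at most $r$. The product inequality shows that its ML degree grows at least exponentially in $m$ whenever $1<r<D$.

\begin{corollary}
If $r\leq\min(m,D)$, then
\[
\mldeg(X_{m+1})\geq\binom{D-1}{r-1}\mldeg(X_m).
\]
\end{corollary}

\begin{proof}
The first $m$ slices form a conditional face of $X_{m+1}$, with facial submodel $X_m$. A general point of $X_m$ is $z=\sum_{i=1}^ra_i\otimes b_i$, where the $a_i\in\CC^m$ are linearly independent and the $b_i\in\CC^D$ are general rank-one tensors. The slices of $z$ span the $r$-dimensional space $L=\langle b_1,\dots,b_r\rangle$. A further slice $q$ gives a point of $X_{m+1}$ if and only if $q\in L$. Indeed, the flattening must have rank at most $r$, and every $q\in L$ is obtained by extending the vectors $a_i$. So the fibre in Theorem~\ref{thm:product} is $L^\circ=L\cap(\CC^*)^D$.

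Any $r$ of the forms $q_1,\dots,q_D,g$ are linearly independent on $\CC^D$. They remain so on $L$, because rank-one tensors span $\CC^D$ and the $b_i$ are general. Both $L^\circ$ and $L^\circ\setminus\{g=0\}$ carry a free $\CC^*$-action, so they have Euler characteristic zero. By Theorem~\ref{thm:huh}, $N(0)=0$ and $N(\gamma)=|\chi(L^\circ\cap\{g=-\gamma\})|$ for $\gamma\neq0$. The latter variety is the complement of $D+1$ hyperplanes in general position in $\PP^{r-1}$. Hence $N(\gamma)=\binom{D-1}{r-1}$.
\end{proof}

The case $D=3$ and $r=2$ is Example~\ref{ex:matrices}.

\begin{small}
\begin{thebibliography}{CHKS06}

\bibitem[ABB+19]{ABB}
C.~Am\'endola, N.~Bliss, I.~Burke, C.~R. Gibbons, M.~Helmer, S.~Ho\c{s}ten, E.~D. Nash, J.~I. Rodriguez and D.~Smolkin.
The maximum likelihood degree of toric varieties.
\emph{J. Symbolic Comput.} 92 (2019), 222--242.

\bibitem[AOW25]{AOW}
C.~Am\'endola, J.~Oldekop and M.~Wiesmann.
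The maximum likelihood degree of toric models is monotonic.
arXiv:2507.02719, 2025.

\bibitem[Bou89]{Bou}
N.~Bourbaki.
\emph{Commutative Algebra, Chapters 1--7}. Springer, 1989.

\bibitem[CHKS06]{CHKS}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels.
The maximum likelihood degree.
\emph{Amer. J. Math.} 128 (2006), 671--697.

\bibitem[Cra67]{Cra}
H.~H. Crapo.
A higher invariant for matroids.
\emph{J. Combin. Theory} 2 (1967), 406--417.

\bibitem[CS21]{CS}
J.~I. Coons and S.~Sullivant.
Quasi-independence models with rational maximum likelihood estimator.
\emph{J. Symbolic Comput.} 104 (2021), 917--941.

\bibitem[DLL+26]{DLL}
E.~Duarte, F.~Lazzeri, B.~Li, L.~Piazza, B.~Reinke and N.~Wolf.
Maximum likelihood degrees of 3D polytopes built from polygons of ML degree one.
arXiv:2611.20286, 2026.

\bibitem[Est13]{Est}
A.~Esterov.
The discriminant of a system of equations.
\emph{Adv. Math.} 245 (2013), 534--572.

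\bibitem[FK00]{FK}
J.~Franecki and M.~Kapranov.
The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties.
\emph{Duke Math. J.} 104 (2000), 171--180.

\bibitem[Ful98]{Ful}
W.~Fulton.
\emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem[Gin86]{Gin}
V.~Ginsburg.
Characteristic varieties and vanishing cycles.
\emph{Invent. Math.} 84 (1986), 327--402.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky.
\emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

\bibitem[GR14]{GR}
E.~Gross and J.~I. Rodriguez.
Maximum likelihood geometry in the presence of data zeros.
In \emph{Proceedings of ISSAC 2014}, 232--239. arXiv:1310.4197.

\bibitem[HS14]{HS}
J.~Huh and B.~Sturmfels.
Likelihood geometry.
In \emph{Combinatorial Algebraic Geometry}, Lecture Notes in Math. 2108, Springer, 2014, 63--117.

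\bibitem[Huh13]{Huh}
J.~Huh.
The maximum likelihood degree of a very affine variety.
\emph{Compos. Math.} 149 (2013), 1245--1266.

\bibitem[Kle84]{Kle}
S.~L. Kleiman.
About the conormal scheme.
In \emph{Complete Intersections}, Lecture Notes in Math. 1092, Springer, 1984, 161--197.

\bibitem[Kou76]{Kou}
A.~G. Kouchnirenko.
Poly\`edres de Newton et nombres de Milnor.
\emph{Invent. Math.} 32 (1976), 1--31.

\bibitem[Oxl82]{Oxl}
J.~G. Oxley.
On Crapo's beta invariant for matroids.
\emph{Stud. Appl. Math.} 66 (1982), 267--277.

\bibitem[RW17]{RW}
J.~I. Rodriguez and B.~Wang.
The maximum likelihood degree of mixtures of independence models.
\emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 484--506.

\bibitem[SvdV23]{SV}
A.-L. Sattelberger and R.~van der Veer.
Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective.
\emph{Int. Math. Res. Not.} (2023). arXiv:2101.03570.

\end{thebibliography}
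\end{small}

\end{document}
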